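\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\arabic*.}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\cay}{\mathrm{Ca}\mathbb{P}^2}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{maintheorem}{Theorem}
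\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\title[Fixed Point Homogeneous Orbifolds: A Short Proof]{A Short Proof of the Classification of Positively Curved Fixed Point Homogeneous Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nienhaus and Wulle determined the equivariant diffeomorphism types of positively curved fixed point homogeneous orbifolds. We give a shorter proof, which builds the model space directly from two normal representations. It applies to ineffective orbifolds and to arbitrary fundamental groups.
\end{abstract}
\maketitle

\section{Introduction}

Few spaces of positive sectional curvature are known, and many of the available classification results assume a large group of isometries. A basic one is due to Grove and Searle \cite{GS}. They call a nontrivial isometric action \emph{fixed point homogeneous} if it is transitive on the normal directions to a component of its fixed point set. They show that a closed simply connected manifold of positive curvature with such an action is diffeomorphic to a rank one symmetric space.

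Nienhaus and Wulle \cite{NW} recently extended this to orbifolds, where weighted projective spaces appear as well. The purpose of this paper is to give a simpler proof of their main theorem. The orbifolds to be classified are compact, connected and without boundary. They need not be effective.

\begin{maintheorem}[Nienhaus--Wulle]\label{main:A}
Suppose that a compact connected Lie group $G$ acts fixed point homogeneously on a positively curved Riemannian orbifold $\OO$ with $\pi_1^\orb(\OO)=0$. Then, up to equivariant diffeomorphism, $\OO$ is a sphere, a weighted complex or quaternionic projective space, or the Cayley plane, and the action is one of those in Table~\ref{tab:examples}.
\end{maintheorem}

\begin{rem}
As in \cite{NW}, actions are compared after passing to a finite cover of $G$, and the table lists $G$ modulo a subgroup acting trivially. The fourth row of Table~\ref{tab:examples} does not appear in \cite[Table~3]{NW}. It has to be included, since both of its actions on $\hp^k$ are fixed point homogeneous. They have the same orbits as their common subgroup $\Sp(k)$ and contribute no new spaces.
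\end{rem}

The fundamental group plays no role until the last paragraph of the proof, so we also recover the second main theorem of \cite{NW}.

\begin{maintheorem}[Nienhaus--Wulle]\label{main:B}
Without the assumption on $\pi_1^\orb$, the orbifold $\OO$ is equivariantly diffeomorphic to a quotient $P/A$. Here $P$ is a simply connected compact rank one symmetric space with an isometric action of $G\times A$, the group $A$ is compact and acts almost freely, and $P/A^0$ is one of the spaces in Table~\ref{tab:examples}. Thus $\pi_1^\orb(\OO)=A/A^0$ is finite, and it acts on the universal cover by isometries of the standard metric that commute with $G$.
\end{maintheorem}

The proof in \cite{NW} starts from the soul theorem for Alexandrov spaces, which decomposes $\OO$ into the normal bundles of the fixed point component $F$ and of an orbit $Gp$. The slice representation at $p$ is then restricted using the classification of Riemannian foliations of spheres \cite{LW}. The isotropy groups and local groups are computed one group $G$ at a time, and codimension two requires an additional invariant. The ineffective case uses the cohomological classification of gerbes and Quillen's Theorem~B.

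The idea of our proof is to leave these groups uncomputed. We replace $G$ by the group acting on the normal space $U$ of $F$ in a chart, so that $\Sph(U)=G/H$. Let $K$ be the extension of $G_p$ by the local group at $p$, and let $V$ be its slice representation. One exact homotopy sequence shows that either $H$ acts trivially on $V$, or $K$ is transitive on $\Sph(V)$. In the first case $K/H$ acts on both $U$ and $V$, and
\begin{equation}\label{eq:main}
\OO\cong\Sph(U\oplus V)\big/(K/H).
\end{equation}
This holds for all $G$ and in every codimension. In the second case $F$ is a point and $\OO$ is a finite quotient of a symmetric space. An ineffective structure only replaces the group by which we divide by a finite extension, as a covering space argument shows. The decomposition of $\OO$ itself comes from a second variation. The only classification we use is that of transitive linear actions on spheres, which is needed already to list the examples.

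Several ingredients are borrowed. The decomposition and the radial extension across $F$ are due to Grove and Searle \cite{GS} and were adapted to orbifolds in \cite{NW}, from which we also take the plan of treating effective orbifolds first. Formula \eqref{eq:main} is a smooth counterpart of a theorem of Harvey and Searle \cite[Theorem~C]{HS}: a positively curved fixed point homogeneous Alexandrov space is homeomorphic to $(\nu*G)/G_p$, where $\nu$ is the space of normal directions to $Gp$. The dichotomy for $V$ is a variant of a classical result on actions on spheres with one orbit type \cite[IV.6]{Br}. Concavity of the distance to the boundary of an Alexandrov space is due to Perelman \cite{Pe}, and the vector fields we use to prove it here are like those in Wilking's connectedness lemma \cite{Wi}. Ineffective weighted projective lines were treated by Behrend and Noohi \cite{BN}.

\subsection*{Structure}
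Section~\ref{sec:prelim} recalls standard facts on orbifolds and proves two lemmas on representations. Section~\ref{sec:examples} describes the models. Effective orbifolds are classified in Section~\ref{sec:effective}. Section~\ref{sec:ineffective} removes the effectivity assumption and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

We write $\Sph(V)$ for the unit sphere of $V$ and $K^0$ for the identity component of $K$. The action field of $X\in\fg$ is denoted $X^*$.

\subsection{Effective Orbifolds}\label{sec:prelim:eff}
Geodesics, their variations and flows are defined in charts; see \cite[Section~2]{KL}. Let $T_x$ be the tangent space of a chart centered at $x$, and $\Gamma_x\subset\Or(T_x)$ the local group. It consists of all germs of diffeomorphisms of the chart that cover the identity \cite[Section~2.4]{MM}. Hence a bijection of effective orbifolds which lifts near every point to a local diffeomorphism of charts is a diffeomorphism.

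Let a compact connected group $G$ act isometrically. We use the following standard facts; see \cite[Section~2]{LT} and \cite[Section~2]{GKRW}.
\begin{enumerate}
\item The pairs consisting of an element of $G_x$ and a lift of it to the chart at $x$ form a compact Lie group $K_x$. It is an extension $1\to\Gamma_x\to K_x\to G_x\to1$, and we write $k\mapsto\bar k$ for the projection.
\item (Slice theorem) Let $V\subset T_x$ be the normal space of the orbit. Then $\nu(Gx)=(G\times V)/K_x$, where $k(g,v)=(g\bar k^{-1},kv)$. The normal exponential map is an equivariant diffeomorphism near the zero section.
\item (Kleiner's lemma) Along a shortest geodesic between two orbits, the isotropy group is constant in the interior and is contained in the isotropy groups of the endpoints.
\end{enumerate}
The action fields are $\Gamma_x$-invariant. So $\Gamma_x$ fixes the tangent space of the orbit and acts faithfully on $V$.

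Now let $F$ be a fixed point component and $q\in F$. The finite cover $K_q^0$ of $G$ acts linearly in the exponential chart at $q$ and commutes with $\Gamma_q$. Thus $F$ is a totally geodesic suborbifold. Its normal spaces are locally, and hence globally, isomorphic to a single $\fg$-module $U$. This module has no nonzero fixed vectors, so $\dim U\ge2$ for a nontrivial action. The kernel of $K_q^0\to\SO(U)$ acts trivially near $q$, hence on $\OO$. We may therefore \emph{normalize} the action by replacing $G$ with the image of $K_q^0$ in $\SO(U)$. Then $\nu F$ has bundle charts $U\times W$ in which $G$ acts on the first factor only. If $G$ is transitive on the normal directions to $F$, its orbits in $\Sph(U)$ are open, so it is transitive on $\Sph(U)$.

\subsection{Orbifolds as Groupoids}\label{sec:prelim:gpd}
This subsection is needed only for Section~\ref{sec:ineffective}. A general orbifold $\OO$ is given by a proper \'etale groupoid $X_1\rightrightarrows X_0$ up to Morita equivalence, and a quotient $P/A$ means the action groupoid. Replacing each arrow by the germ it induces gives the effective orbifold $\OO_\eff=(\bar X_1\rightrightarrows X_0)$ and a map $\pi\colon\OO\to\OO_\eff$. The map $X_1\to\bar X_1$ is a finite covering. Metrics and actions descend to $\OO_\eff$.

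Maps are understood as maps of the associated stacks \cite{BX,Le}. In particular, maps from open subsets of a manifold to $\OO$ can be glued along isomorphisms. A surjective submersion $\phi\colon P\to\OO$ from a manifold presents $\OO$ by the groupoid $P\times_\OO P\rightrightarrows P$, whose arrows $x\to y$ are the arrows $\phi(x)\to\phi(y)$. A map $\Phi$ is equivariant if there is an isomorphism $\Phi(gx)\cong g\Phi(x)$ of maps in $(g,x)$ that is compatible with the group law.

\subsection{Linear Actions on Spheres}
Let $G\subset\SO(U)$ be closed, connected and transitive on $\Sph(U)$, with $\dim U\ge2$. Fix $u\in\Sph(U)$ and put $H=G_u$ and $\F=\End_G(U)$. Let $\F^1=\F\cap\Or(U)$ be the group of unit scalars.

The possible groups \cite{MS,Bo} and their isotropy representations \cite{Zi} are listed in Table~\ref{tab:spheres}. There $\fg/\fh=\fm_1\oplus\fm_2$, and the last two columns give the dimensions of the irreducible summands. When $\fm_1\ne0$, it is tangent to the complex, quaternionic or octonionic line through $u$. When $\fm_2\neq0$, it generates $\fg$ together with $\fh$.

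\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$G$&$H$&$U$&$\F$&$\fm_1$&$\fm_2$\\\hline\hline
$\SO(k)$, $k\ge3$&$\SO(k-1)$&$\R^k$&$\R$&$0$&$k-1$\\
$\mathrm G_2$&$\SU(3)$&$\R^7$&$\R$&$0$&$6$\\
$\Spin(7)$&$\mathrm G_2$&$\R^8$&$\R$&$0$&$7$\\
$\Un(k)$, $k\ge1$&$\Un(k-1)$&$\C^k$&$\C$&$1$&$2k-2$\\
$\SU(k)$, $k\ge3$&$\SU(k-1)$&$\C^k$&$\C$&$1$&$2k-2$\\
$\Sp(k)$, $k\ge1$&$\Sp(k-1)$&$\HH^k$&$\HH$&$1+1+1$&$4k-4$\\
$\Sp(k)\Un(1)$, $k\ge2$&$\Sp(k-1)\Un(1)$&$\HH^k$&$\C$&$1+2$&$4k-4$\\
$\Sp(k)\Sp(1)$, $k\ge2$&$\Sp(k-1)\Sp(1)$&$\HH^k$&$\R$&$3$&$4k-4$\\
$\Spin(9)$&$\Spin(7)$&$\R^{16}$&$\R$&$7$&$8$\\\hline
\end{tabular}
\medskip
\caption{Connected linear groups that are transitive on a sphere.}\label{tab:spheres}
\end{table}

For the second part of the next lemma, compare \cite[Sublemma~2.6]{GS}.

\begin{lem}\label{lem:spheres}\mbox{}
\begin{enumerate}
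\item $H$ is connected and $U^H=\F u$.
\item If a compact connected group $L$ is transitive on the unit spheres of orthogonal representations $V$ and $V'$, then every equivariant diffeomorphism $\Sph(V)\to\Sph(V')$ is linear.
\item Let $L$ be a closed connected group with $H\subset L\subsetneq G$ in which $H$ is not normal. Then $G$ is in one of the last three rows of Table~\ref{tab:spheres}, and $L$ is the stabilizer of the quaternionic or octonionic line through $u$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The groups $H$ in the table are connected. We have $\F u\subset U^H$, and in each row $u^\perp\cong\fg/\fh$ has exactly $\dim\F-1$ trivial summands.

2. Each closed subgroup of a maximal torus has fixed spaces of equal dimension in $V$ and $V'$. These dimensions determine the weights, so we may assume $V=V'$. The image of $v\in\Sph(V)$ is fixed by $L_v$, so by 1 it equals $bv$ for some $b\in\End_L(V)$. By equivariance the map is $b$.

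3. The group $H$ acts nontrivially on $\fl/\fh$, and this module does not contain $\fm_2$. Since $\fm_2$ is irreducible of larger dimension than $\fm_1$, we get $\fl/\fh\subset\fm_1$. This leaves the last three rows. In each of them $\fl/\fh=\fm_1$, because the two-dimensional summand for $\Sp(k)\Un(1)$ generates $\mathfrak{sp}(1)$.
\end{proof}

The following lemma takes the place of \cite{LW}.

\begin{lem}[Dichotomy]\label{lem:dichotomy}
Let $V$ be an orthogonal representation of a compact Lie group $K$ such that the isotropy algebras $\fk_v$, $v\in\Sph(V)$, all have the same dimension. If they are not all equal, then $\dim V\ge3$ and $K^0$ is transitive on $\Sph(V)$.
\end{lem}

\begin{proof}
If $\dim V\le2$, every $\fk_v$ is the kernel of $\fk\to\mathfrak{so}(V)$. So $\dim V\geq 3$, and we may assume that $K$ is connected. By the slice theorem the conjugacy class of $\fk_v$ is locally constant, hence constant. Fix $v$ and let $N\subset K$ be the normalizer of $\fk_v$. The unit vectors annihilated by $\fk_v$ form a proper subsphere $\Sph^d\subset\Sph(V)$, and each of them has isotropy algebra exactly $\fk_v$. Hence $K\times_N\Sph^d\to\Sph(V)$ is a continuous bijection of compact spaces, and we obtain a principal bundle
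\[
N\longrightarrow K\times\Sph^d\longrightarrow\Sph(V)
\]
with fiber inclusion $n\mapsto(n^{-1},nv)$. Since $\pi_d(\Sph(V))=0$, the orbit map $N\to\Sph^d$ is surjective on $\pi_d$. It therefore cannot miss a point. So $N$ is transitive on $\Sph^d$, and $K$ is transitive on $\Sph(V)$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $G\subset\SO(U)$ be as in Table~\ref{tab:spheres}.

\subsection{Spheres and weighted projective spaces}
A \emph{weighted complex} or \emph{quaternionic projective space} is the quotient of a round sphere by an almost free linear action of $\Un(1)$ or $\Sp(1)$. The standard metric is the quotient metric. In the complex case we write $\cp[p_0,\dots,p_n]$, where the nonzero integers $p_i$ are the weights. In the quaternionic case we write $\hp(V)$, where $V$ is the representation. Almost freeness means that $V$ has no zero weight, that is, its irreducible summands are of quaternionic type.

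\begin{exa}\label{exa:linear}
Let $V\ne0$ be a Euclidean space on which $G$ acts trivially, and put $P=\Sph(U\oplus V)$. Let a compact Lie group $A$ act on $U$ through $\F^1$ and orthogonally on $V$, such that the action on $P$ is almost free. Then $G$ acts fixed point homogeneously on $P/A$, with $F=\Sph(V)/A$.

The homomorphism $A\to\F^1$ has finite kernel, so $A^0$ is trivial, $\Un(1)$ or $\Sp(1)$. If $A^0=\Un(1)$, it defines a $G$-invariant complex structure on $U$ and acts on $U$ with a single weight. If $A^0=\Sp(1)$, then $\F=\HH$ and $G=\Sp(k)$. Thus the spaces $P/A^0$ make up the first three rows of Table~\ref{tab:examples}.
\end{exa}

\subsection{Isotropy actions}

\begin{exa}\label{exa:isotropy}
The groups in the last three rows of Table~\ref{tab:spheres} act isometrically on $P=\hp^k$ or $P=\cay$, fixing a point $o$ with $T_oP=U$. In these cases $\F^1$ lies in the center of $G$. So $G$ acts fixed point homogeneously on $P/A$ for every finite group $A$ acting through $\F^1$.
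\end{exa}

Let $P$ be as in Example~\ref{exa:isotropy}, or let $P=\Sph(U\oplus\R)$ with a pole $o$. The cut locus of $o$ is an orbit $G/L$, where $L$ fixes the cut point in direction $u$. For the sphere $L=G$, and otherwise $L$ is the group in Lemma~\ref{lem:spheres}.3. The normal sphere of this orbit is $\Sph(V')=L/H$, with base point $v'$ pointing back along the geodesic. Scale $P$ to have diameter $\pi/2$ and reparametrize the normal geodesics of $o$ and $G/L$ by the tangent of arc length. This gives
\begin{equation}\label{eq:cross}
P=U\cup(G\times V')/L,\qquad tgu\sim[g,t^{-1}v']\quad(t>0,\ g\in G).
\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering\small
\begin{tabular}{|c|c|c|}
\hline
Space&Groups&Action\\\hline\hline
$\Sph(U\oplus\R^m)$&all of Table~\ref{tab:spheres}&on $U$\\\hline
$\cp[p_0,\dots,p_n]$,&$\Un(k)$, $\SU(k)$, and for even $k$&on the first\\
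$p_0=\dots=p_{k-1}$, $k\le n$&$\Sp(k/2)$, $\Sp(k/2)\Un(1)$&$k$ coordinates\\\hline
$\hp(\HH^k\oplus V)$&$\Sp(k)$&on $\HH^k$\\\hline
$\hp^k$&$\Sp(k)\Un(1)$, $\Sp(k)\Sp(1)$&Example~\ref{exa:isotropy}\\\hline
$\cay$&$\Spin(9)$&Example~\ref{exa:isotropy}\\\hline
\end{tabular}
\medskip
\caption{The simply connected models.}\label{tab:examples}
\end{table}

\section{Fixed Point Homogeneous Orbifolds}\label{sec:effective}

In this section $\OO$ is effective with $\sec\ge\kappa>0$, and $G$ is transitive on the normal directions to a fixed point component $F$. The action is normalized as in Section~\ref{sec:prelim:eff}, so that $G\subset\SO(U)$ and $\Sph(U)=G/H$.

\begin{theorem}\label{thm:effective}
$\OO$ is equivariantly diffeomorphic to a quotient $P/A$ from Example~\ref{exa:linear} or Example~\ref{exa:isotropy}.
\end{theorem}

We first decompose $\OO$. Let $r=d(F,\cdot)$, let $p$ be a point where $r$ is maximal, and put $C=Gp$ and $\delta=\min\{\kappa,r(p)^{-2}\}$. Curvature is used only in the following lemma.

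\begin{lem}\label{lem:concave}
For every $x\notin F\cup C$ there is a shortest unit speed geodesic $\gamma\colon[0,b]\to\OO$ from $x$ to $C$ with
\[
\log r(\gamma(s))\ge\log r(x)+\tfrac\delta2\,s(b-s).
\]
\end{lem}

\begin{proof}
Call a point \emph{generic} if its isotropy group has dimension $\dim H$. By Kleiner's lemma the interior points of a shortest geodesic from $F$ to any point are generic, and no isotropy group has smaller dimension. In particular generic points are dense, and by taking limits we may assume that $x$ is generic. Let $\gamma$ be any shortest geodesic from $x$ to $C$. It is perpendicular to the orbits, and its interior points are generic. Since $r(\gamma(b))\ge r(x)$, it suffices to show that $(\log r\circ\gamma)''\le-\delta$ in the sense of upper barriers.

Shift the parameter so that $\gamma(0)$ is a given interior point. Let $c\colon[0,1]\to\OO$ be a shortest geodesic from $F$ to $\gamma(0)$, of length $\ell$. We compute in a chain of charts along $c$. Let $\fm\subset\fg$ be a complement of the isotropy algebra of $c'(0)$. The fields
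\[
E_X(t)=t^{-1}X^*(c(t)),\qquad X\in\fm,
\]
are smooth on $[0,1]$ and perpendicular to $c'$. They vanish nowhere for $X\ne0$, because $c(t)$ is generic for $t>0$. The Jacobi equation gives $E_X'(0)=0$. By fixed point homogeneity, $c'(0)$ and the vectors $E_X(0)=X\cdot c'(0)$ span the normal space of $F$.

Write $\gamma'(0)=ac'(1)+w$ with $w\perp c'(1)$. Extend $w$ to a section $Y$ of the orthogonal complement of $c'$ and the $E_X$ which is parallel for the induced connection. Then $|Y|=|w|$, the vector $Y(0)$ is tangent to $F$, and $Y'$ lies in the span of the $E_X$. Moreover $Y'(0)=0$, because $\langle Y',E_X\rangle=-\langle Y,E_X'\rangle$. Hence $Y'(t)=\eta(t)^*(c(t))$ for a smooth curve $\eta\colon[0,1]\to\fm$.

The curves $\beta_s(t)=\exp_{c(t)}\big(sY(t)+sat\,c'(t)\big)$ join $F$ to $\gamma(s)$. For every $X\in\fg$ we have, uniformly in $t$,
\begin{align*}
|\beta_s'|^2&=\ell^2(1+as)^2+s^2\big(|Y'|^2-\langle R(Y,c')c',Y\rangle\big)+O(s^3),\\
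\langle\beta_s',X^*\rangle&=s\big(\langle Y',X^*\rangle+\langle c',\nabla_YX^*\rangle\big)+O(s^2)=2s\langle Y',X^*\rangle+O(s^2).
\end{align*}
The last step uses the Killing equation and $\langle Y,X^*\rangle=0$. Consequently
\begin{align*}
|\beta_s'-2s\eta^*|^2&=\ell^2(1+as)^2-s^2\big(3|Y'|^2+\langle R(Y,c')c',Y\rangle\big)+O(s^3)\\
&\le\ell^2\big((1+as)^2-\kappa|w|^2s^2\big)+O(s^3).
\end{align*}
Since $r$ is $G$-invariant and $1$-Lipschitz, $r(\gamma(s))\le\int_0^1|\beta_s'-2s\eta^*|\,dt$. Therefore
\[
\log r(\gamma(s))\le\log\ell+as-\tfrac12\big(a^2+\kappa|w|^2\big)s^2+O(s^3),
\]
and $a^2+\kappa|w|^2\ge\delta(a^2\ell^2+|w|^2)=\delta$.
\end{proof}

\begin{theorem}[Structure Theorem]\label{thm:structure}
There are equivariant diffeomorphisms $\nu F\cong\OO\setminus C$ and $\nu C\cong\OO\setminus F$ whose transition map $\theta\colon\nu C\setminus C\to\nu F\setminus F$ satisfies $\theta(t\xi)=t^{-1}\theta(\xi)$ for $t>0$.
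\end{theorem}

\begin{proof}
This is the usual argument from critical point theory \cite{Gr}. For $x\notin F\cup C$, call $w\in T_x$ \emph{ascending} if $\langle w,\xi\rangle<0$ for the unit initial vector $\xi$ of every shortest geodesic from $x$ to $F$. The first variation formula gives $r(\gamma(s))\le r(x)-s\langle\gamma'(0),\xi\rangle+o(s)$. So the initial vector of the geodesic in Lemma~\ref{lem:concave} is ascending. Near $C$ this vector is $-\nabla d(C,\cdot)$, and near $F$ the vector $\nabla r$ is ascending.

The ascending vectors form an open, fiberwise convex cone which is invariant under $G$ and the local groups. A partition of unity and averaging give a $G$-invariant vector field $Z$ that is ascending outside $F\cup C$. We can arrange that, under the normal exponential maps, $Z$ is the Euler field of $\nu F$ near $F$ and minus the Euler field of $\nu C$ near $C$.

On compact subsets of $\OO\setminus(F\cup C)$, the function $r$ grows along $Z$ at a rate bounded away from zero. Thus every flow line in this set comes from $F$ and tends to $C$. The flow therefore extends the two exponential maps from small tubes to diffeomorphisms $\nu F\to\OO\setminus C$ and $\nu C\to\OO\setminus F$, which carry the Euler fields to $Z$ and $-Z$.
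\end{proof}

\begin{lem}[Extension Lemma]\label{lem:extension}
Let $\mathcal E,\mathcal E'$ be $G$-vector orbibundles with effective total spaces, covered by bundle charts $U\times W$ in which $G$ acts on the first factor only. Let $\psi$ be an $\R_+\times G$-equivariant diffeomorphism between the complements of the zero sections. Then $\psi$ extends to an equivariant diffeomorphism $\mathcal E\to\mathcal E'$.
\end{lem}

\begin{proof}
The punctured fibers are the orbits of $\R_+\times G$. So $\psi$ maps fibers to fibers and extends to an equivariant bijection $\mathcal E\to\mathcal E'$. We must lift it to a local diffeomorphism near a point $(0,w_0)$ of a chart $U\times W$.

Near $(u,w_0)$, the map $\psi$ lifts to a local diffeomorphism $\hat\psi$ into a chart $U\times W'$, and $\hat\psi$ intertwines the action fields of $\R_+\times G$. The fields of $\fh$ vanish on $\{u\}\times W$. By Lemma~\ref{lem:spheres}.1 we can thus write $\hat\psi(u,w)=(b(w)u,f(w))$ for $w$ near $w_0$, with $f$ smooth and $b$ a smooth map to $\F\setminus\{0\}$. Put
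\[
\Psi(x,w)=(b(w)x,f(w)),\qquad x\in U.
\]
By equivariance $\Psi$ lifts the extension of $\psi$, and it agrees with $\hat\psi$ near $(u,w_0)$. Hence $df_{w_0}$ is invertible, and $\Psi$ is a local diffeomorphism at $(0,w_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Write $\nu C=(G\times V)/K$ with $K=K_p$, and identify $\fk$ with $\fg_p$. For $v\ne0$, the algebra $\fk_v$ is the isotropy algebra of $[e,v]$, hence of $\theta[e,v]$, and hence of a unit vector in $U$. So Lemma~\ref{lem:dichotomy} applies.

\smallskip
\noindent\textbf{Case 1:} \emph{All $\fk_v$ are equal.}
Choose $u\in\Sph(U)$ such that this algebra is $\fh$. The identity component of the kernel of $K\to\Or(V)$ has Lie algebra $\fh$ and meets $\Gamma_p$ trivially. It therefore projects isomorphically onto $H$, and we regard $H$ as a normal subgroup of $K$. Put $A=K/H$.

For $k\in K$, the element $\bar k$ normalizes $H$, so $\bar k^{-1}u\in U^H=\F u$. The equation $\bar k^{-1}u=\alpha(k)u$ defines a homomorphism $\alpha\colon A\to\F^1$ with finite kernel. Thus $A$ acts on $U$ and $V$, almost freely on both unit spheres, and so almost freely on $P=\Sph(U\oplus V)$. Dividing first by $H$, the map $(g,v)\mapsto(gu,v)$ identifies
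\[
\nu C=(G\times V)/K=(\Sph(U)\times V)/A.
\]

By central projection, $P$ is the union of $\Sph(U)\times V$ and $U\times\Sph(V)$, glued by $(x,tv)\sim(t^{-1}x,v)$ for unit vectors $x,v$ and $t>0$. Hence $P/A$ is glued from $\nu C$ and $\mathcal E=(U\times\Sph(V))/A$ by an equivariant map $\theta'$ with $\theta'(t\xi)=t^{-1}\theta'(\xi)$. It is effective because $\nu C$ is dense in it. By Lemma~\ref{lem:extension}, $\theta\circ\theta'^{-1}$ extends to a diffeomorphism $\mathcal E\to\nu F$. Together with the identity of $\nu C$, this is an equivariant diffeomorphism $P/A\to\OO$.

\smallskip
\noindent\textbf{Case 2:} \emph{The $\fk_v$ are not all equal.}
Then $\dim V\ge3$ and $K^0$ is transitive on $\Sph(V)$. So $\R_+\times G$ is transitive on $\nu F\setminus F$. This means that $F$ is a point and $\nu F=U/A$, where the local group $A$ is a finite subgroup of $\F^1$. After rescaling the inner product of $V$, choose unit vectors with $\theta[e,v]=[u]$. Then $\fk_v=\fh$.

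Let $L\subset G$ be the image of $K^0$. The subgroup $H$ is not normal in $L$, since otherwise all $\fk_v$ would be equal. By Lemma~\ref{lem:spheres}.3, the pair $(G,L)$ belongs to one of the spaces $P$ in \eqref{eq:cross}. The group $A$ acts isometrically on $P$, fixing $o$.

As $\Sph(V)$ is simply connected, $(K^0)_v$ is connected, and we get a covering
\[
\Sph(V)=K^0/(K^0)_v\longrightarrow L/H=\Sph(V').
\]
It is a diffeomorphism, because the spheres have dimension at least two. The kernel of $K^0\to L$ thus acts trivially on $V$. It lies in $\Gamma_p$, so it is trivial. By Lemma~\ref{lem:spheres}.2 we may identify $(K^0,V,v)$ with $(L,V',v')$.

Now $\OO\setminus F=(G\times V)/K$ is the quotient of $P\setminus\{o\}=(G\times V)/K^0$ by $K/K^0$. The quotient map sends $tgu$ to $[g,t^{-1}v]$, which $\theta$ identifies with $[tgu]$. So on $U\setminus\{0\}$ it is the projection to $U/A$, and there $K/K^0$ acts as the deck group $A$. By density the two groups act in the same way on $P\setminus\{o\}$. Hence $\OO=P/A$.
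\end{proof}

\begin{rem}
Codimension two needs no separate treatment because of the normalization $G\subset\SO(U)$, which stores the generic local group along $F$ in the kernel of the action. For example, let $\OO$ be a $2$-sphere with cone points $F$ and $p$ of coprime orders $m$ and $n$. Then $G$ is the $m$-fold cover of the rotation group, and $A=K=\{(g,\lambda)\in\Un(1)^2\mid g^m\lambda^n=1\}$. This is the circle $\{(z^{-n},z^m)\}$, and \eqref{eq:main} gives $\cp[n,m]$.
\end{rem}

\section{Ineffective Orbifolds}\label{sec:ineffective}

\begin{lem}\label{lem:ineffective}
Let $P$ be $\Sph^n$ with $n\ge3$, $\hp^k$ or $\cay$. Let $G\times A$ act on $P$, where $G$ and $A$ are compact Lie groups and $G$ is connected. If $\OO$ is a $G$-orbifold with $\OO_\eff=P/A$, then there is a surjective homomorphism $\hat A\to A$ of compact Lie groups, with finite kernel, such that $\OO\cong P/\hat A$. This equivalence is equivariant for a finite cover of $G$.
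\end{lem}

\begin{proof}
By a \emph{lift} of a map $f\colon W\to\OO_\eff$ from a manifold we mean a map $\phi\colon W\to\OO$ together with an isomorphism $\pi\circ\phi\cong f$. Lifts exist locally, since $f$ locally factors through $X_0$. Two lifts are locally two maps to $X_0$ related by a given map to $\bar X_1$, and an isomorphism between them is a lift of that map to $X_1$. Therefore:
\begin{itemize}
\item[$(*)$] The germs of isomorphisms between two lifts of $f$ form a finite covering of $W$.
\end{itemize}

We first lift the projection $\rho\colon P\to\OO_\eff$. By $(*)$, lifts defined near two compact sets can be glued if the sets meet in a simply connected polyhedron. Lifts exist near small boxes, so repeated bisection gives a lift near any embedded closed box, and thus near any handle. The manifold $P$ is built from a disk by attaching handles of index $j\ge3$, along the simply connected sets $\Sph^{j-1}\times D^{\dim P-j}$. So there is a global lift $\phi\colon P\to\OO$.

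Like $\rho$, the map $\phi$ is a surjective submersion, so $\mathcal G=P\times_\OO P$ presents $\OO$. The map $\pi$ induces a finite covering
\[
\mathcal G\longrightarrow P\times_{\OO_\eff}P=A\times P.
\]
Since $P$ is simply connected, $\mathcal G=\hat A\times P$ for a finite covering $\hat A\to A$. A point of $\hat A$ over $a$ is a continuous family of arrows $\phi(x)\to\phi(ax)$, $x\in P$, lying over the arrows $(a,x)$. Such families can be composed and inverted. This makes $\hat A$ a compact Lie group whose action groupoid is $\mathcal G$.

Finally, $(g,x)\mapsto\phi(gx)$ and $(g,x)\mapsto g\phi(x)$ are lifts of the same map $G\times P\to\OO_\eff$, and they agree on $\{e\}\times P$. After passing to a connected finite cover of $G$, the covering $(*)$ has a unique section extending the identity over $\{e\}\times P$. It is compatible with the group law and with the arrows of $\mathcal G$. Indeed, each condition compares two sections of a covering of $G\times G\times P$ or of $G\times\mathcal G$, and these agree where all coordinates in $G$ equal $e$.
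\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:A} and~\ref{main:B}]
By Theorem~\ref{thm:effective}, after passing to a finite cover of $G$ we have $\OO_\eff=P/A$ as in Example~\ref{exa:linear} or~\ref{exa:isotropy}. Lemma~\ref{lem:ineffective} applies unless $P=\Sph^2$.

If $P=\Sph^2$, then $G$ acts by rotations about an axis and $A\subset\SO(2)\times\{\pm\mathrm{Id}\}$. We change the presentation using the Hopf map $\Sph(\HH)\to\Sph^2$, $x\mapsto xi\bar x$. Left multiplication by $\Un(1)$ covers the rotations, right multiplication by $\Un(1)$ covers the identity, and right multiplication by $j$ covers $-\mathrm{Id}$. Replace $P$ by $\Sph^3$, and replace $A$ by its preimage in the subgroup of $\Or(4)$ generated by these maps. A finite cover of $G$ acts by left multiplication and commutes with the new $A$, so the lemma applies here too.

In all cases we obtain $\OO\cong P/\hat A$. If the presentation was not changed, this is again a quotient as in Example~\ref{exa:linear} or~\ref{exa:isotropy}, so $P/\hat A^0$ is in Table~\ref{tab:examples}. Otherwise $P/\hat A^0=\cp[d,d]$ for some $d\geq1$, and $G$ acts by $\diag(z,\bar z)$. Modulo $\hat A^0$ this is the coordinate action $\diag(z^2,1)$, which is also in the table.

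Since $P$ is simply connected, the Borel fibration $P\to P\times_{\hat A}E\hat A\to B\hat A$ gives $\pi_1^\orb(\OO)=\hat A/\hat A^0$. This proves Theorem~\ref{main:B}. If $\pi_1^\orb(\OO)=0$, then $\hat A=\hat A^0$, and Theorem~\ref{main:A} follows.
\end{proof}

\end{document}
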